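# The range of the matrix algebraic method for equations of Burgers type: a sharp bound in any dimension and a classification in 2+2 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which solutions of a *given* nonlinear partial differential equation (PDE) come from a matrix algebraic equation $\Psi U=\Phi$. The matrices may have any size, and we assume that $\det\Psi$ has movable noncharacteristic zeros. For the equations $P(\partial)u+Q(\partial)(u_y+u^2)=0$, in any dimension, we find the exact maximal number of arguments of the arbitrary functions in such solutions. Zenchuk's (2+2)-dimensional generalization of the Burgers equation belongs to this class. Its known solutions require parameter values at which, as we show, it is equivalent to a linear system. For generic parameters we construct two families containing solutions that depend on all four variables. One of them involves arbitrary functions of two variables. We prove that the method gives no other families with two or more parameters in a row of the matrices.

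PACS numbers: 05.45.Yv, 02.30.Jr

Keywords: matrix algebraic equation, Burgers equation, Hopf–Cole substitution, kink, partial integrability

## 1 Introduction

Many exact solutions of nonlinear PDE are quotients of determinants. The Hopf–Cole substitution [1, 2] and the Wronskians of Sato theory [3] are the basic examples. Zenchuk [4] turned this observation into a method that does not require integrability. One imposes linear differential equations on matrices $\Psi$, $\Phi$ and derives a nonlinear PDE for $U=\Psi^{-1}\Phi$. His example is a (2+2)-dimensional generalization of the Burgers equation, with solutions that contain arbitrary functions of one variable.

The method was continued in [5, 6]. Its dressing versions give equations in $n$ variables whose solutions contain arbitrary functions of $n-2$ variables [7], and in some cases of $n-1$ variables [8]. In these works the linear problem is chosen first and the PDE is built to fit it. They give existence results, but do not say how much the method can give for a prescribed equation. The scope of the method and commuting flows on its particular solutions are the two problems left open in [4].

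We address both problems for equations of Burgers type. The results are the following.

1. For a class of equations in any dimension, we compute exactly the largest number of arguments of the arbitrary functions that the method can supply (Theorem 1).
2. The scheme of [4] gives nonconstant solutions only when its (2+2)-dimensional system is linear in disguise. In that case we obtain arbitrary functions of three variables.
3. For generic parameters, where the scheme of [4] gives only constants, we construct and classify the solutions available from matrix equations (Theorem 2). They include multi-kinks with arbitrary functions of two variables, which carry commuting flows. They also include bounded kinks that depend on all four variables.

The upper bounds hold under a regularity condition stated in Sec. 2.

Our balance of poles is that of Weiss, Tabor and Carnevale [9], which was applied to the two-dimensional Burgers equation in [10]. Integrability on a part of the solution space was discussed in [11]. Reductions to a Burgers equation along moving fronts are known in nonlinear acoustics [12], and kinks obtained from a linear relation between the field and its flux appear in [13]. The additional step here is to balance poles for a whole linear space of determinants at once. The PDE then becomes a divisibility condition in a polynomial ring.

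Sec. 2 treats arbitrary dimension. Sec. 3 is devoted to the (2+2)-dimensional system. Sec. 4 contains conclusions.

## 2 General results

All functions are real analytic in a box $\Omega\subset\mathbb R^n$. The statements are local: we pass to a smaller box whenever a denominator or an integration requires it. One coordinate is called $y$, and $\xi_y$ is the corresponding component of a covector $\xi$. Consider

$$P(\partial)u+Q(\partial)w=0,\qquad w=u_y+u^2, \tag{1}$$

where $P$ and $Q\ne0$ are homogeneous polynomials of the same degree $\nu\ge1$. Consider also the matrix equation

$$\Psi U=\Phi, \tag{2}$$

where $\Psi$ is $N\times N$ and $\Phi$ has any number of columns.

Let $u$ be a fixed polynomial, with analytic coefficients, in the entries of $U$ and their derivatives. Fix all rows of $(\Psi\,|\,\Phi)$ but one, and let the remaining row $r$ run through a linear space $\mathcal S$. The determinants $f=\det\Psi$ form a linear space $\mathcal L$, which we assume to be nonzero. If $u$ solves (1) whenever $f$ is not identically zero, we call these solutions a **row family**.

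In the example of [4], $\mathcal S$ is the solution space of a linear system with constant coefficients and $u$ is an entry of $U$. Here $N$ is arbitrary, and $\mathcal S$ may be defined by any linear equations, with variable coefficients.

Let $\mathcal F$ be the field of quotients of analytic functions on $\Omega$. Its elements do not depend on $r$ and will be called *coefficients*. Regard the entries of $r$ and all their derivatives as linear maps $\mathcal S\to\mathcal F$, and let $V$ be their span over $\mathcal F$. We use four properties.

1. (*Independence.*) Linearly independent elements $e_1,\dots,e_l$ of $V$ are algebraically independent over $\mathcal F$. Indeed, there are rows $r_1,\dots,r_l$ with $\det(e_i(r_j))\ne0$. A polynomial relation evaluated at $r=\sum c_jr_j$ holds for all real $c_j$, so it is trivial.

2. (*Factorization.*) Hence $\mathcal F$ and $V$ generate a polynomial ring $\mathcal A$, closed under differentiation. The determinant $f$ is a linear form in this ring, so $\mathcal A/(f)$ is also a polynomial ring. Throughout the paper, $\equiv$ means congruence modulo $f$.

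3. (*Cramer's rule.*) Each entry of $U$ is an element of $V$ divided by $f$. Therefore $u=A/f^j$ with $A\in\mathcal A$ homogeneous of degree $j$. If $u$ depends on $r$, we can take $j\ge1$ and $A\not\equiv0$.

4. (*Leading pole.*) For $C\in\mathcal A$ and $i\ge1$,
$$Q(\partial)\frac{C}{f^{i}}=(-1)^\nu\, i(i+1)\cdots(i+\nu-1)\,\frac{C\,Q(df)}{f^{i+\nu}}+\text{poles of lower order}, \tag{3}$$
where $df$ is the gradient of $f$. The same formula holds for $P$.

A row family is **regular** if $u$ depends on $r$ and $Q(df)\not\equiv0$. The second condition says that the movable zero sets of $\det\Psi$ are not characteristic for $Q(\partial)$.

Let $d_l$ be the dimension over $\mathcal F$ of the span of the derivatives of $f$ of order at most $l$. This is the number of free Taylor coefficients up to order $l$ at a generic point. The **functional dimension** of the family is the least integer $s\geq0$ with $d_l=O(l^s)$. This is the usual way to count the arguments of arbitrary functions [14].

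Finally, a linear subspace $\Lambda$ of constant covectors is **admissible** if neither $\xi_y$ nor $Q$ vanishes identically on it, and for some linear form $M$

$$\xi_yP(\xi)+M(\xi)Q(\xi)=0\qquad\text{for all }\xi\in\Lambda. \tag{4}$$

**Theorem 1.** *(a) In every regular row family, after all determinants are multiplied by one fixed function,*

$$u=f_y/f,\qquad w=f_{yy}/f, \tag{5}$$

*where $f_y\not\equiv0$ and*

$$f_y\,P(df)+f_{yy}\,Q(df)\equiv0. \tag{6}$$

*(b) The largest functional dimension of a regular row family of (1), over all $N$ and all $\mathcal S$, equals*

$$s^*=\max\{\dim\Lambda:\ \Lambda\text{ admissible}\}-1 .$$

*Proof.* (a) Write $u=A/f^j$ as in property 3. If $j\ge2$, then $w$ has the leading term $A^2/f^{2j}$. By (3), $Q(\partial)w$ has a pole of order exactly $2j+\nu$, while $P(\partial)u$ has a pole of order at most $j+\nu$. This is impossible, so $j=1$.

The terms of order $\nu+2$ now give $A(A-f_y)Q(df)\equiv0$. Hence $A=f_y+\mu f$ with $\mu\in\mathcal F$, and $f_y\not\equiv0$. Multiplying $f$ by $\exp\int\mu\,dy$ gives (5). This changes neither regularity nor $d_l$. The terms of order $\nu+1$ then give (6).

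(b) *Upper bound.* Let $e_1,\dots,e_\rho$ be a basis, modulo $f$, of the span of the first derivatives of $f$. Then $df\equiv\sum e_i\lambda_i$, where the covectors $\lambda_i$ are linearly independent over $\mathcal F$.

Complete the $e_i$ to a basis of $V$ modulo $f$. In (6) only $f_{yy}$ can contain the added basis elements. Since $Q(df)\not\equiv0$, it does not contain them. Thus $f_{yy}\equiv M(df)$ for a linear form $M$ with coefficients in $\mathcal F$. Now (6) is the identity (4) on $\Lambda=\operatorname{span}(\lambda_i)$. At a generic point of $\Omega$ this is an admissible subspace, so $\rho-1\le s^*$.

The function $f$ satisfies $n-\rho$ linear equations of first order, whose symbols span the linear forms vanishing on $\Lambda$. It also satisfies an equation of second order with symbol $\xi_y^2$. Therefore its derivatives of order $l$, modulo lower ones, span a quotient of the space of forms of degree $l$ on $\Lambda$ modulo $\xi_y^2$. Summing over the orders gives $d_l=O(l^{\rho-1})$.

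*Attainment.* Let $\Lambda$ be admissible of dimension $\rho$. Choose linear functions $z,\zeta_1,\dots,\zeta_{\rho-1}$ whose differentials span $\Lambda$, with $\partial_yz=1$ and $\partial_y\zeta_i=0$. Take $N=1$ and the rows $(f,f_y)$, where $f=f(z,\zeta)$ solves

$$f_{yy}=M(\partial)f .$$

An operator with constant coefficients whose symbol vanishes on $\Lambda$ annihilates every function of $(z,\zeta)$. There are two cases.

- If $M=h\xi_y$ on $\Lambda$, then $P=-hQ$ on $\Lambda$ and $w=hu$. So (1) holds.
- Otherwise (4) gives $Q=\xi_yL$ and $P=-ML$ on $\Lambda$, for some polynomial $L$. Since $w_y=M(\partial)u$, equation (1) holds again.

The values of $f$ and $f_z$ at $z=0$ are arbitrary functions of $\zeta$. For polynomial data the equation for $f$ is a finite linear system of ordinary differential equations in $z$, so it has a global analytic solution. Hence the family is regular and has functional dimension $\rho-1$. ∎

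We note two consequences.

1. The full value $s^*=n-1$ occurs if and only if $Q$ divides $\xi_yP$. In that case (1) is obtained by applying an operator with constant coefficients to the Riccati equation $w=hu$ or to the Burgers equation $w_y=M(\partial)u$.

2. For the Khokhlov–Zabolotskaya–Kuznetsov equation $(u_t+2uu_y+u_{yy})_y=\Delta_\perp u$ we have $s^*=1$, for any number of transverse variables. Indeed, (4) forces $\xi_\perp=0$ on $\Lambda\cap\{\xi_y=0\}$, so $\dim\Lambda\le2$. The plane $\xi_\perp=0$ is admissible.

## 3 Example: the (2+2)-dimensional generalization of the Burgers equation

Introduce the symmetric bilinear forms

$$B_j(\eta,\xi)=\eta_j\xi_j+\tfrac12\gamma_j(\eta_1\xi_2+\eta_2\xi_1),\qquad j=1,2 .$$

Put $\partial=(\partial_x,\partial_y)$, $t_1=t$, $t_2=\tau$. The system derived in Sec. 3 of [4] for $u=u_1$ and $v=u_2$ is

$$u_{t_j}+B_j(\partial,\partial)u+B_j(\alpha,\partial)u^2+2B_j(\beta,\partial)v=0,\qquad j=1,2. \tag{7}$$

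In the notation of [4], $\beta=(\beta_1,\beta_2)$, $\alpha_1=\delta_{12}/\gamma_1$ and $\alpha_2=(\gamma_1\delta_{11}-2\delta_{12})/\gamma_1^2$. Define

$$\sigma=\beta_1\alpha_2-\beta_2\alpha_1,\qquad J(\xi)=\gamma_2\xi_1^2+2\xi_1\xi_2+\gamma_1\xi_2^2. \tag{8}$$

We assume $J(\beta)\ne0$. This says that the vector fields $\mathcal D_j=2B_j(\beta,\partial)$ are independent, since their determinant is $2J(\beta)$.

**The scheme of [4] requires $\sigma=0$.** Its rows $(\psi_1,\dots,\psi_N,\phi)$ satisfy

$$\partial\psi_1=\alpha\phi+\cdots,\qquad \partial\psi_2=\beta\psi_1+\cdots,\qquad \partial\psi_j=\cdots\quad(j>2),$$

where the dots are constant combinations of $\psi_2,\dots,\psi_N$. The equality $\psi_{2xy}=\psi_{2yx}$ shows that $\sigma\phi$ is a constant combination of $\psi_1,\dots,\psi_N$. If $\sigma\ne0$, then $U$ is constant.

**For $\sigma=0$ the system is equivalent to a linear one.** In this case $\alpha=\kappa\beta$, and (7) is linear in $u$ and $v+\kappa u^2/2$. It has the solutions

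$$u=\int C e^{\Theta}\,d\xi_1d\xi_2d\lambda,\qquad v=-\frac{\kappa}{2}u^2+\int\lambda\, C e^{\Theta}\,d\xi_1d\xi_2d\lambda, \tag{9}$$

$$\Theta=\xi_1x+\xi_2y-\sum_j\big[B_j(\xi,\xi)+2\lambda B_j(\beta,\xi)\big]t_j .$$

Here $C(\xi_1,\xi_2,\lambda)$ is an arbitrary continuous function of three variables with compact support.

We also note that the explicit multidimensional kink of [4, Sec. 3.1.2] is in fact (1+1)-dimensional. All quotients of the exponentials in it depend only on $x-3y$ and $t-3\tau$.

**Normal form for $\sigma\ne0$.** The identity

$$B_2(\beta,\xi)B_1(\eta,\xi)-B_1(\beta,\xi)B_2(\eta,\xi)=-\tfrac12(\beta_1\eta_2-\beta_2\eta_1)J(\xi)$$

shows that eliminating $v$ from (7) gives

$$\mathcal D_2u_t-\mathcal D_1u_\tau=J(\partial)\big[(\beta_1\partial_y-\beta_2\partial_x)u+\sigma u^2\big]. \tag{10}$$

Conversely, (10) is the compatibility condition for $v$, which is then found by a quadrature.

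Put $\partial_{y'}=\beta_1\partial_y-\beta_2\partial_x$. Since $J(\beta)\neq0$, completing the square gives $-J(\partial)=c_0(\partial_{x'}^2+\epsilon\partial_{y'}^2)$ with a constant $c_0\neq0$. Since $\mathcal D_1,\mathcal D_2$ are independent, a linear change of $(t,\tau)$ brings the operator on the left of (10) to $c_0(\partial_{t'}\partial_{y'}-\partial_{\tau'}\partial_{x'})$. Take $\sigma u$ as the new unknown and drop the primes. We obtain

$$E[u]:=u_{ty}-u_{\tau x}+(\partial_x^2+\epsilon\partial_y^2)(u_y+u^2)=0,\qquad \epsilon=\operatorname{sign}(\gamma_1\gamma_2-1)\in\{0,\pm1\}. \tag{11}$$

This equation is of the form (1). We now describe two families of its solutions.

**Family I.** Let $p,a,b$ be functions of $(t,\tau)$ such that

$$q:=p^2+\epsilon\ne0,\qquad p_\tau=2ap,\qquad p_t=(\epsilon-p^2)a. \tag{12}$$

Put $z=y-px$ and $T=\partial_t+p\partial_\tau$. On functions of $(z,t,\tau)$ the operator $T$ acts at fixed $z$. Set

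$$u=\frac{ax}{2}+\frac{g_z}{g},\qquad Tg+qg_{zz}=\Big[\tfrac14(a_\tau-a^2)z^2+bz\Big]g,\qquad g=g(z,t,\tau). \tag{13}$$

**Family II.** Put $X=x+\eta_1(t,\tau)$ and $Y=y+\eta_2(t,\tau)$. Let $\eta_1,\eta_2$ and $k(X,Y)$ satisfy

$$\eta_{1t}=\eta_{2\tau},\qquad \eta_{2t}=-\epsilon\,\eta_{1\tau},\qquad k_{XX}+\epsilon k_{YY}=0. \tag{14}$$

Set

$$u=\frac{\eta_{1\tau}}{2}+\frac{g_Y}{g},\qquad g_{YY}=kg,\qquad g=g(X,Y). \tag{15}$$

**Theorem 2.** *Formulas (13) and (15) give solutions of (11). Conversely, every regular row family of (11) with $\dim\mathcal L\ge3$ is locally contained in Family I or in Family II, with only $g$ varying within the row family. The largest functional dimension of a regular row family is two, and Family I attains it.*

The condition $\dim\mathcal L\ge3$ means that the row family has at least two essential parameters. It holds whenever the family contains an arbitrary function.

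### 3.1 Derivation of the two families

**Verification.** Let $p,a$ be any functions of $(t,\tau)$, and let $u=ax/2+W(z,t,\tau)$ with $z=y-px$. Direct differentiation gives

$$E[u]=\partial_z\big[TW+q(W_z+W^2)_z\big]+(p_\tau-2ap)W_z+x\,(aq-Tp)W_{zz}+\tfrac12(a^2-a_\tau). \tag{16}$$

The two differential equations in (12) are equivalent to $p_\tau=2ap$ and $Tp=aq$. For $W=g_z/g$ the square bracket equals $\partial_z[(Tg+qg_{zz})/g]$. Hence (13) gives $E[u]=0$.

For Family II write $W=g_Y/g$ and $\Delta_\epsilon=\partial_X^2+\epsilon\partial_Y^2$. Then (14) gives

$$u_{ty}-u_{\tau x}=-\eta_{1\tau}\Delta_\epsilon W,\qquad w=k+\eta_{1\tau}W+\tfrac14\eta_{1\tau}^2 .$$

Hence $E[u]=\Delta_\epsilon k=0$.

In (11), $Q=\xi_x^2+\epsilon\xi_y^2$ does not divide $\xi_yP=\xi_y(\xi_t\xi_y-\xi_\tau\xi_x)$. So $s^*\le2$ by Theorem 1. Family I is a regular row family with $N=1$ and $f=e^{axy/2}g$. Its data $g,g_z$ at $z=0$ are arbitrary functions of $(t,\tau)$, so it has functional dimension two.

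It remains to prove the converse. By Theorem 1 we may assume (5), and (6) reads

$$f_y(f_tf_y-f_\tau f_x)+f_{yy}(f_x^2+\epsilon f_y^2)\equiv0. \tag{17}$$

**Case 1: $f_x\equiv-pf_y$ for some $p\in\mathcal F$.** Regularity gives $q=p^2+\epsilon\neq0$. Put $D=\partial_x+p\partial_y$. Dividing (17) by $f_y^2$, we find coefficients $c,c'$ such that

$$Df=cf,\qquad f_t+pf_\tau+qf_{yy}=c'f. \tag{18}$$

We first show that $p$ depends only on $(t,\tau)$. Write $\approx$ for equality modulo the span of $f$ and $f_y$.

We cannot have both $f_\tau\approx0$ and $f_{yy}\approx0$. Otherwise, by (18), this span would be closed under all derivatives. Then $f$ would be determined by the values of $f$ and $f_y$ at one point, so $\dim\mathcal L\le2$.

Put $\omega=f_\tau/f$ and $\ell=2c_y-p_{yy}$. From (18),

$$u_x=c_y-(pu)_y,\qquad w_x=-(pw)_y-p_yw+\ell u+c_{yy},\qquad u_t=c'_y-p_y\omega-pu_\tau-(qw)_y .$$

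Substitution gives, up to an additive coefficient,

$$E[u]=(\ell u-p_yw)_x-\big[p_y\omega+p_xw+(p\ell-p_\tau)u\big]_y .$$

The pole of second order must vanish. Dividing its numerator by $f_y$, we get

$$p_yf_\tau+(p_x-pp_y)f_{yy}\approx0. \tag{19}$$

Next, suppose that $Z_1f_t+Z_2f_\tau+\lambda f_{yy}\approx0$ for some coefficients $Z_1,Z_2,\lambda$. Commuting the corresponding linear operator with $D-c$ gives

$$(DZ_1)f_t+(DZ_2)f_\tau+(D\lambda-2\lambda p_y)f_{yy}\approx0. \tag{20}$$

Applied to the second equation in (18), this yields

$$(Dp)f_\tau+2(p\,Dp-qp_y)f_{yy}\approx0. \tag{21}$$

Assume $p_y\ne0$ and put $\lambda=(p_x-pp_y)/p_y$, so that $Dp=(\lambda+2p)p_y$. By (19), $f_\tau+\lambda f_{yy}\approx0$, and therefore $f_{yy}\not\approx0$. Now (21) and (20) give, respectively,

$$\lambda^2=2(p^2-\epsilon),\qquad D\lambda=2\lambda p_y .$$

Applying $D$ to the first relation gives $\lambda^2=p\lambda+2p^2$, that is, $p\lambda=-2\epsilon$. Hence $p^2(p^2-\epsilon)=2\epsilon^2$. So $p$ is constant, a contradiction.

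Thus $p_y=0$. If $p_x\ne0$, then (19) and (21) give $f_{yy}\approx0$ and $f_\tau\approx0$, which was excluded. Therefore $p=p(t,\tau)$.

The commutator of the two operators in (18) is now $(2qc_y-Tp)\partial_y$ plus a coefficient. Since $f_y\not\equiv0$, we get $c_y=a/2$, where $a:=Tp/q$ depends only on $(t,\tau)$.

Multiplying $f$ by a fixed function of $(x,t,\tau)$ does not change $u$. In this way we arrange $c=a(y+px)/2$, so that $f=e^{axy/2}g(z,t,\tau)$. The second equation in (18) becomes

$$Tg+qg_{zz}=c''(z,t,\tau)\,g$$

with a coefficient $c''$. Formula (16), with $W=g_z/g$, gives

$$c''_{zz}+(p_\tau-2ap)W_z+\tfrac12(a^2-a_\tau)=0 .$$

Only $W_z$ has a pole at $f=0$. Hence $p_\tau=2ap$, and

$$c''=\tfrac14(a_\tau-a^2)z^2+bz+b_0$$

with functions $b,b_0$ of $(t,\tau)$. A factor in $g$ depending on $(t,\tau)$ removes $b_0$. This is Family I.

**Case 2: $f,f_x,f_y$ are linearly independent over $\mathcal F$.** By (17), $f_y$ divides $f_{yy}f_x^2$ modulo $f$. Hence $f_{yy}\equiv hf_y$ for some $h\in\mathcal F$. Then (17) becomes

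$$f_y(f_t+\epsilon hf_y)\equiv f_x(f_\tau-hf_x).$$

By unique factorization there is $m\in\mathcal F$ such that $K_if=c_if$ for some coefficients $c_1,c_2$, where

$$K_1=\partial_\tau-h\partial_x+m\partial_y,\qquad K_2=\partial_t+m\partial_x+\epsilon h\partial_y. \tag{22}$$

Let $g$ be any solution of equations of the form $K_ig=c_ig$, and put $W=g_y/g$, $\chi=g_x/g$. Then $\chi_y=W_x$ and

$$W_\tau=(h\chi-mW+c_1)_y,\qquad W_t=(c_2-m\chi-\epsilon hW)_y .$$

Therefore

$$W_{ty}-W_{\tau x}+(\partial_x^2+\epsilon\partial_y^2)(hW)=(m_xW-m_y\chi)_y+(h_xW-h_y\chi)_x+c_{2yy}-c_{1xy}. \tag{23}$$

First take $g=f$. Since $w-hu$ is a coefficient, the left side of (23) equals $E[u]$ up to a coefficient. The pole of second order gives

$$-m_xf_y^2+(m_y-h_x)f_xf_y+h_yf_x^2\equiv0 .$$

Thus $m_x=h_y=0$ and $m_y=h_x$. It follows that

$$h=ax+h_0,\qquad m=ay+m_0,$$

where $a,h_0,m_0$ depend only on $(t,\tau)$.

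Now put $f=e^{hy/2}g$. Then $g_{yy}=kg$ and $K_ig=c_ig$ with coefficients $k$ and new $c_1,c_2$. We have $u=h/2+W$ and $w=h^2/4+hW+k$. By (23), the equation $E[u]=0$ reduces to

$$\tfrac12(a^2-a_\tau)+k_{xx}+\epsilon k_{yy}+c_{2yy}-c_{1xy}=0. \tag{24}$$

The commutators of $K_1-c_1$, $K_2-c_2$ and $\partial_y^2-k$ annihilate $g$, and $g,g_x,g_y$ are linearly independent. The three commutators give

$$[K_1,K_2]=0,\qquad K_1c_2=K_2c_1, \tag{25}$$

$$c_{1y}=0,\qquad K_1k=-2ak, \tag{26}$$

$$2a\,g_{xy}=2c_{2y}\,g_y+(c_{2yy}-K_2k)\,g. \tag{27}$$

Suppose $a\neq0$. Differentiate (27) in $y$ and use $g_{yy}=kg$. The terms with $g_x$ give $k=0$, and then the terms with $g_y$ give $c_{2yy}=0$. So (24) becomes $a_\tau=a^2$. On the other hand, the $\partial_x$ component of $[K_1,K_2]$ is

$$(a_\tau+2a^2)y+a_tx+m_{0\tau}+h_{0t}+2am_0 ,$$

so $a_\tau=-2a^2$. This is a contradiction, and hence $a=0$.

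Now (25) gives $m_{0\tau}=-h_{0t}$ and $m_{0t}=\epsilon h_{0\tau}$. These are the compatibility conditions for

$$\eta_{1\tau}=h_0,\qquad \eta_{1t}=\eta_{2\tau}=-m_0,\qquad \eta_{2t}=-\epsilon h_0 .$$

In the coordinates $(X,Y,t,\tau)$ we have $K_1=\partial_\tau$ and $K_2=\partial_t$. By (26) and (27), $k=k(X,Y)$ and the $c_i$ do not depend on $Y$. By (24), $k_{XX}+\epsilon k_{YY}=0$. By (25), a factor in $g$ independent of $Y$ makes $c_1=c_2=0$. This is Family II, and Theorem 2 is proved. ∎

### 3.2 Construction of particular solutions

We say that $u$ *depends on all four variables* if no nonzero constant vector field $Z=Z^x\partial_x+Z^y\partial_y+Z^t\partial_t+Z^\tau\partial_\tau$ annihilates it. Then no linear change of coordinates lowers the number of its arguments.

#### 3.2.1 Rotating multi-kinks

Equations (12) hold for constant $p$ with $a=0$. Nonconstant solutions are given implicitly, for an arbitrary function $H$, by

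$$2p\tau+(\epsilon-p^2)t=H(p),\qquad a=\frac{1}{H'(p)+2pt-2\tau}. \tag{28}$$

The quadratic potential in (13) is removed by a transformation of Niederer's type [15]. Choose functions $R>0$, $\theta$, $I$ of $(t,\tau)$ with $dI\ne0$ and

$$T(q^{-1}TR)=(a_\tau-a^2)R,\qquad T\theta=q/R^2,\qquad TI=0 .$$

These are linear ordinary differential equations along the trajectories of $T$. Let $\zeta_0(t,\tau)$ be arbitrary, and put

$$\zeta=\frac zR+\zeta_0,\qquad \kappa=\frac{TR}{4qR},\qquad \mu=-\frac{R\,T\zeta_0}{2q},\qquad T\mu_0=-q\mu^2 .$$

Then $T\kappa+4q\kappa^2=(a_\tau-a^2)/4$. The substitution

$$g=R^{-1/2}e^{\kappa z^2+\mu z+\mu_0}\,G(\zeta,\theta,I)$$

turns (13), with $b=T\mu+4q\kappa\mu$, into the heat equation. Every $b$ arises from some $\zeta_0$. Thus Family I is

$$u=\frac{ax}{2}+2\kappa z+\mu+\frac{G_\zeta}{R\,G},\qquad G_\theta+G_{\zeta\zeta}=0. \tag{29}$$

One may take

$$G=\int C(k,I)\,e^{k\zeta-k^2\theta}\,dk$$

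with an arbitrary function $C$ of two variables, compactly supported in $k$. A finite sum

$$G=\sum_{j=0}^{N_0}C_j(I)\,e^{k_j\zeta-k_j^2\theta},\qquad C_j>0,$$

with distinct $k_j$ describes the merging of $N_0$ kinks on a linear background. Their fronts are straight lines in the $(x,y)$ plane, and their common slope $p$ changes with $t$ and $\tau$.

These solutions depend on all four variables whenever $a\neq0$ and $W_{zz}\ne0$, where $W=u-ax/2$. Indeed, in the variables $(x,z,t,\tau)$ the expression $Zu$ is affine in $x$, and the factor at $x$ is $Za/2-(Zp)W_z$. So $Zu=0$ implies $Zp=0$, that is,

$$Z^t(\epsilon-p^2)+2Z^\tau p=0$$

on an interval of values of $p$. Hence $Z^t=Z^\tau=0$. Then $Zu=aZ^x/2+(Z^y-pZ^x)W_z$, which forces $Z^y=pZ^x$. Since $p$ is not constant, $Z=0$.

As an example take $\epsilon=0$, which includes the values $\gamma_1=\gamma_2=1$ used in [4], and $H=\zeta_0=0$. With $\varphi=\frac{\sqrt3}{2}\ln t$ we can choose

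$$p=\frac{2\tau}{t},\qquad a=\frac1{2\tau},\qquad I=\frac{\tau}{t^2},\qquad R=t^{3/2}\cos\varphi,\qquad \theta=\frac{8}{\sqrt3}\,I^2\tan\varphi .$$

Then, with $z=y-2\tau x/t$,

$$u=\frac{x}{4\tau}+\frac{t\,(3-\sqrt3\tan\varphi)}{16\tau^2}\,z+\frac1R\,\frac{\sum_jk_jC_j(I)\,e^{k_jz/R-k_j^2\theta}}{\sum_jC_j(I)\,e^{k_jz/R-k_j^2\theta}}. \tag{30}$$

This solution has no singularities for all $x,y$ when $\tau>0$ and $|\varphi|<\pi/2$.

Formula (29) also supplies commuting flows. Fix $p,R,\theta,I,\zeta_0$, and let $\omega_j(I)$ be arbitrary functions. The linear flows $G_{s_j}=\omega_j(I)\,\partial_\zeta^jG$ commute with each other and with the heat equation. The function $\hat u=R(u-ax/2-2\kappa z-\mu)$ equals $G_\zeta/G$, so it evolves by

$$\hat u_{s_j}=\omega_j(I)\,\partial_\zeta(\partial_\zeta+\hat u)^{j-1}\hat u,\qquad \partial_\zeta=R\,\partial_y,\qquad j=1,2,\dots \tag{31}$$

This is an infinite hierarchy of local commuting flows on the submanifold (29) of solutions of (11).

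#### 3.2.2 Bounded curved kinks

The equations for $\eta_1,\eta_2$ in (14) are solved as follows.

- For $\epsilon=1$, the function $\eta_1+i\eta_2$ is holomorphic in $t+i\tau$.
- For $\epsilon=0$, we have $\eta_2=F(\tau)$ and $\eta_1=tF'(\tau)+F_0(\tau)$.
- For $\epsilon=-1$, we have $\eta_{1,2}=F_+(t+\tau)\pm F_-(t-\tau)$.

Take $k=k_0^2$, a nonzero constant, and $g=\cosh k_0(Y-\Gamma(X))$ with an arbitrary function $\Gamma$. For $\epsilon=-1$, that is, for $\gamma_1\gamma_2<1$, formula (15) gives

$$u=\tfrac12(F_+'-F_-')+k_0\tanh k_0\big[\,y+F_+-F_--\Gamma(x+F_++F_-)\,\big]. \tag{32}$$

This is a kink whose front has an arbitrary shape and moves rigidly. If $\Gamma,F_\pm$ are smooth on $\mathbb R$ and $F_\pm'$ are bounded, then $u$ is smooth and bounded on all of $\mathbb R^4$.

If none of $\Gamma,F_+,F_-$ is affine, then $u$ depends on all four variables. Indeed, $Zu=0$ forces $ZY-\Gamma'(X)\,ZX=0$, and hence $ZX=ZY=0$. Therefore $(Z^t\pm Z^\tau)F_\pm'$ are constant. This gives $Z^t=Z^\tau=0$, and then $Z^x=Z^y=0$.

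## 4 Conclusions

For equations (1), the capacity of the matrix algebraic method is decided by the divisibility condition (4). Larger matrices, variable coefficients and polynomial formulas for $u$ cannot raise the functional dimension of a regular row family above $s^*$.

The (2+2)-dimensional system of [4], with $J(\beta)\neq0$, splits into two cases. For $\sigma=0$ it is equivalent to a linear system and has solutions with an arbitrary function of three variables. For $\sigma\ne0$ the scheme of [4] gives only constants. Linear systems with variable coefficients then give Families I and II, with arbitrary functions of at most two variables. No other regular row family with two or more parameters exists.

These results describe the method, and not all solutions of the PDE. We have not classified the row families with $Q(df)\equiv0$, which include those with a fixed determinant. The one-parameter families $\dim\mathcal L=2$ are also outside Theorem 2. Properties 1–3 of Sec. 2 do not depend on the form of (1), so the same approach can be tried on other polynomial equations.
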